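\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{condition}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Stationary solutions and exponential relaxation for soft-spin glasses with partially symmetric couplings}
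\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mean-field equations of Langevin dynamics with Gaussian couplings whose reciprocal entries have correlation $\eta\in[0,1)$. Hertz, Grinstein and Solla, and Crisanti and Sompolinsky, predicted that any asymmetry removes the spin glass phase at positive temperature. We prove this for the stationary equations of non-spherical models under an explicit convexity condition on the single-site potential. At every positive temperature a stationary solution exists, and in every stationary solution correlation and response decay exponentially. This covers quartic soft-spin Sherrington--Kirkpatrick models with $\eta$ arbitrarily close to $1$ at arbitrarily low temperature, and noisy neural networks beyond their instability threshold. For the initial value problem we rule out aging whenever the response has a time-translation invariant limit with a finite moment of some positive order.
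\end{abstract}

\tableofcontents

\section{Introduction}

The long-time behaviour of a randomly coupled system depends strongly on whether its interactions are reciprocal. Symmetric couplings derive from an energy, and at low temperature the system relaxes ever more slowly in the resulting landscape. Independent couplings produce sustained irregular motion instead. The standard model interpolating between the two is
\begin{equation}\label{eq:N}
\mathrm{d}x^i_t=\Big(-U'(x^i_t)+\sum_{j=1}^NJ_{ij}\,\phi(x^j_t)\Big)\mathrm{d}t+\sqrt{2T}\,\mathrm{d}B^i_t,\qquad i=1,\dots,N,
\end{equation}
where the $J_{ij}$ are centred Gaussian variables with $\E J_{ij}^2=1/N$ and $\E J_{ij}J_{ji}=\eta/N$ for $i\ne j$. For $\phi(x)=x$ and quartic $U$ this is the soft-spin Sherrington--Kirkpatrick model. For $\phi=g\tanh$ and quadratic $U$ it is a noisy, partially symmetric version of the network of Sompolinsky--Crisanti--Sommers \cite{SCS}.

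In the limit $N\to\infty$ a typical unit is described by a self-consistent equation with memory (Sompolinsky--Zippelius \cite{SZ}, Crisanti--Sompolinsky \cite{CS87}):
\begin{equation}\label{eq:MF}
\mathrm{d}x_t=\Big(-U'(x_t)+\xi_t+\int_{s\le t}K(t,s)\phi(x_s)\dd s\Big)\mathrm{d}t+\sqrt{2T}\,\mathrm{d}B_t .
\end{equation}
Here $\xi$ is a centred Gaussian process, and
\begin{equation}\label{eq:SC}
\E[\xi_t\xi_s]=C(t,s):=\E[\phi(x_t)\phi(x_s)],\qquad K=\eta R,
\end{equation}
where $R(t,s)$ is the mean response of $\phi(x_t)$ to a field applied at time $s$. For bounded spins and $\eta\in\{0,1\}$ the limit was derived rigorously by Ben Arous--Guionnet \cite{BG95,BG97}. We take \eqref{eq:MF}--\eqref{eq:SC} as our starting point.

For $\eta=1$ and small $T$ the solution is expected to age (Cugliandolo--Kurchan \cite{CK}). This means that $C(t+\tau,t)$ and $R(t+\tau,t)$ converge as $t\to\infty$, that the limits relax as powers of $\tau$, and that the Edwards--Anderson parameter
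\[
q_{\rm EA}=\lim_{\tau\to\infty}\lim_{t\to\infty}C(t+\tau,t)
\]
is positive. Hertz--Grinstein--Solla \cite{HGS} and Crisanti--Sompolinsky \cite{CS87} predicted that \emph{an arbitrarily weak asymmetry destroys this phase at every $T>0$}; see also Parisi \cite{Parisi}. The prediction rests on perturbation theory, on an exactly solvable spherical model \cite{CS87}, and on numerical work \cite{CS88,CKLP}. For the noiseless network, the simulations of Mart\'i--Brunel--Ostojic \cite{MBO} could not decide whether aging occurs when $\eta<1$, and Clark \cite{Clark} lists this as an open question.

Most rigorous work on long times concerns spherical models, where $C$ and $R$ satisfy closed deterministic equations. Ben Arous--Dembo--Guionnet \cite{BDG01,BDG06} derived these equations and proved aging in the quadratic case. They note in \cite{BDG06} that the single-spin equations had resisted long-time analysis. Dembo--Guionnet--Mazza \cite{DGM} obtained a stationary regime at high temperature. Auffinger--Biswas \cite{AB} treat two non-reciprocally coupled spherical models, and for general even mixtures they too obtain a stationary regime at high temperature. For non-spherical spins, time-translation invariance is known for reversible dynamics under log-Sobolev or high-temperature hypotheses (Fan--Ko--Loureiro--Lu--Shen \cite{Fan1}, Fan--Misiakiewicz--Wang--Wen \cite{Fan2}). For $\eta=0$ the memory term is absent and the problem is much simpler. For $0<\eta<1$ at low temperature, beyond the instability of the rest state, we know of no proof that \eqref{eq:MF}--\eqref{eq:SC} even has a stationary solution.

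Our first aim is to prove the prediction for the stationary equations, under the condition
\[
\eta\,\sup\phi'<\inf U''.
\]
We show that a stationary solution exists for every $T>0$, and that $C$ and $R$ decay exponentially in every stationary solution. The condition does not involve $T$, and it does not make \eqref{eq:N} contractive. Indeed the rest state is unstable as soon as $(1+\eta)\phi'(0)>U''(0)$, so for $\eta$ near $1$ we reach twice the critical coupling.

For existence we freeze $(C,K)$, solve \eqref{eq:MF} from time $-\infty$, and look for a fixed point. This is the scheme by which Feng--Qu--Zhao \cite{FQZ} construct entrance measures of McKean--Vlasov equations. With memory there is a new obstacle: mass of $R$ may escape to infinite time lags, and in an aging system it does. The core of the paper is an estimate that prevents this for every $\eta<1$. Bessel's inequality, applied conditionally on the past, gives a rigorous form of the dynamical stability condition of \cite{SZ,CS87}. We deduce from it that the operator propagating the response to long lags has norm at most $\eta+\epsilon$ in $L^2$, up to a Hilbert--Schmidt Volterra term.

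Our second aim is the initial value problem. We show that if $R(t+\tau,t)$ converges to a limit with a finite moment of some positive order, then $C(t,s)$ and $R(t,s)$ decay exponentially in $t-s$, uniformly in $s$. Hence the aging scenario described above cannot occur for $\eta<1$.

The general prediction is not settled here. We do not treat double-well or Ising spins, or $T=0$. We do not prove uniqueness of the stationary solution, and the convergence of $R(t+\tau,t)$ is a hypothesis. Nothing is claimed about \eqref{eq:N} on time scales that grow with $N$.

Section 2 contains the assumptions and the three main theorems. They are proved in Sections 3, 4 and 5, and the last two of these sections end with examples. Appendix A collects the classical results that we use.

\section{Assumptions and main results}

\begin{condition}\label{A1}
We have $T>0$ and $0\le\eta\le1$, and there are constants $r,g,c_0>0$ such that:
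\begin{description}
\item[(i)] $U\in C^3(\R)$ is even, $U''\ge r$ and $|U'''(x)|\le c_0(1+|x|)$;
\item[(ii)] $\phi\in C^2(\R)$ is odd, $0\le\phi'\le g$ and $|\phi''|\le c_0$;
\item[(iii)] either $\phi$ is bounded, or $U'(x)/x\to\infty$ as $x\to\infty$.
\end{description}
\end{condition}

\begin{condition}\label{A2}
We have $\eta<1$ and $\eta g<r$.
\end{condition}

We call $(U,\phi,T,\eta)$ the \emph{data}. The time set $I$ is $\R$ or $[0,\infty)$. A \emph{kernel} is a function $A(t,s)$ on $I^2$, possibly random, that vanishes for $t<s$, and $t-s$ is called the \emph{lag}. Kernels act as integral operators, so that
\[
(AA')(t,s)=\int_s^tA(t,u)A'(u,s)\dd u,\qquad (A^*f)(s)=\int f(t)A(t,s)\dd t .
\]
A kernel that depends only on the lag is identified with a function on $[0,\infty)$. We write $A^{\le\ell}$ and $A^{>\ell}$ for the restrictions of $A$ to lags $\le\ell$ and $>\ell$, and we set
\[
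A_\alpha(t,s)=e^{\alpha(t-s)}A(t,s),\qquad A^\sharp(t,s)=(t-s)A(t,s).
\]
Then $(AA')_\alpha=A_\alpha A'_\alpha$ and $(AA')^\sharp=A^\sharp A'+A(A')^\sharp$. The norms $\|\cdot\|_1,\|\cdot\|_2$ refer to Lebesgue measure, and $\|F\|_\Omega=(\E F^2)^{1/2}$.

Write $\phi_t=\phi(x_t)$. Adding a small field $h$ to the drift in \eqref{eq:MF} changes $\phi_t$ to first order by $\int\rho(t,s)h(s)\dd s$, where
\begin{equation}\label{eq:rho}
\rho=\sum_{j\ge0}\rho_0(K\rho_0)^j,\qquad \rho_0(t,s)=\phi'(x_t)\exp\Big(-\int_s^tU''(x_u)\dd u\Big).
\end{equation}
The response is $R=\E\rho$. For test functions $f$ put
\[
\zeta(f)=\int f(t)\xi_t\dd t+\sqrt{2T}\int f(t)\dd B_t,\qquad \Phi(f)=\int f(t)\phi_t\dd t .
\]
Given a $\sigma$-field $\G$, let $\F_s$ be generated by $\G$ and the $\zeta(f)$ with $f$ supported in $I\cap(-\infty,s]$, and let $\E_s=\E[\,\cdot\,|\F_s]$.

\begin{definition}
A \emph{relaxed solution} on $I$ consists of a Brownian motion $B$, a centred Gaussian process $\xi$ and a $\sigma$-field $\G$, all independent, together with a deterministic kernel $K$ and a continuous $(\F_t)$-adapted process $x$ with $\E x_t^2$ locally bounded. We require that \eqref{eq:MF} holds, that $\xi$ has covariance $C(t,s)=\E[\phi_t\phi_s]$, that $C$ and $R$ are continuous on $\{t\ge s\}$, and that
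\[
0\le K\le\eta R .
\]
It is a \emph{solution} if $K=\eta R$. It is \emph{stationary} if $I=\R$, $K$ is an integrable function of the lag, and $(x,\xi,\mathrm{d}B)$ is stationary. A \emph{quench solution} is a solution on $[0,\infty)$ with $\G=\sigma(x_0)$.
\end{definition}

\begin{remark}
When $K=\eta R$, the sign condition is automatic. Replacing $K$ by $K^+$ makes \eqref{eq:rho} nonnegative, so $R^-$ satisfies a homogeneous linear Volterra inequality and vanishes.
\end{remark}

The first theorem says that there is no stationary spin glass state.

\begin{theorem}\label{thm:decay}
Under Assumptions \ref{A1} and \ref{A2} there are $c,\gamma>0$, depending only on the data, such that every stationary relaxed solution satisfies $\|R\|_1\le1$ and
\[
|C(\tau)|+R(\tau)\le c\,e^{-\gamma\tau}\qquad\text{for all }\tau\ge0 .
\]
\end{theorem}

Since this bound survives any truncation of the memory, it leads to existence.

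\begin{theorem}\label{thm:exist}
Under Assumptions \ref{A1} and \ref{A2}, the system \eqref{eq:MF}--\eqref{eq:SC} has a stationary solution.
\end{theorem}

The last theorem concerns the initial value problem.

\begin{theorem}\label{thm:quench}
Under Assumptions \ref{A1} and \ref{A2}, consider a quench solution. Suppose that $R(t+\tau,t)\to R_\infty(\tau)$ as $t\to\infty$, locally uniformly in $\tau\ge0$, and that $\int_0^\infty\tau^\nu R_\infty(\tau)\dd\tau<\infty$ for some $\nu>0$. Then there are $c,\gamma>0$ such that
\[
|C(t,s)|+R(t,s)\le c\,e^{-\gamma(t-s)}\qquad\text{for all }t\ge s\ge0 .
\]
\end{theorem}

\begin{remark}
The hypothesis of Theorem \ref{thm:quench} involves only limits at fixed lags. It says nothing about $C$, or about $R$ at lags that grow with $t$, which is where aging would take place.
\end{remark}

\section{Exponential decay in stationary states: Proof of Theorem \ref{thm:decay}}

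For $K\ge0$, the random kernel $\rho$ has a deterministic majorant:
\begin{equation}\label{eq:P}
0\le\rho\le P:=\sum_{j\ge0}p(Kp)^j,\qquad p(t,s)=ge^{-r(t-s)}.
\end{equation}
It satisfies $P=p+PKp$ and $\partial_tP=-rP+gKP$, and $P/g$ dominates the response of $x$ itself. For a relaxed solution $K\le R\le P$. If $K$ is a function of the lag with $\|K\|_1\le\eta$, then Assumption \ref{A2} gives
\begin{equation}\label{eq:M}
\|P\|_1\le M:=\frac{g}{r-\eta g},\qquad P\le g(1+M).
\end{equation}
The Leibniz rule applied to \eqref{eq:rho} gives $\rho^\sharp=(1+\rho K)\rho_0^\sharp(1+K\rho)+\rho K^\sharp\rho$, and likewise for $P$. Now $\rho_0^\sharp\le p^\sharp=g^{-1}p^2$ and $(1+PK)p=p(1+KP)=P$. Hence every relaxed solution satisfies
\begin{equation}\label{eq:sharp}
R^\sharp\le g^{-1}P^2+\eta\,\E[\rho R^\sharp\rho],\qquad P^\sharp\le g^{-1}P^2+PR^\sharp P .
\end{equation}
The asymmetry will enter through the factor $\eta$ in the first inequality.

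We begin with the frozen equation, in which \eqref{eq:SC} is not imposed. We write $D$ for the Malliavin derivative with respect to $\zeta$.

\begin{lemma}\label{lem:frozen}
Let Assumptions \ref{A1} and \ref{A2} hold. Let $\xi$ be a centred stationary Gaussian process with continuous covariance and variance at most $q$, and let $K\ge0$ with $\|K\|_1\le\eta$. Let $x^n$ vanish on $(-\infty,-n]$ and solve \eqref{eq:MF} on $[-n,\infty)$.
\begin{description}
\item[(i)] Each moment of $x^n_t$ is bounded in terms of $q$ and the data. As $n\to\infty$, $x_t^n$ converges in $L^2(\Omega)$ at a rate that depends only on $t+n$, $q$, the data and the tail of $K$. The limit $x$ is stationary, and it is the only solution of \eqref{eq:MF} on $\R$ that is bounded in $L^2(\Omega)$.
\item[(ii)] $\E\phi_t=0$ and $D\phi_t=\rho(t,\cdot)$.
\end{description}
\end{lemma}

\begin{proof}
Let $Z_t=\zeta(e^{-r(t-\cdot)}1_{[-n,t]})$, a Gaussian variable of bounded variance. Since $U''\ge r$,
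\[
|x^n_t-Z_t|\le\int_{-n}^te^{-r(t-u)}\big(|U'(Z_u)-rZ_u|+g\,(K|x^n|)(u)\big)\dd u .
\]
Minkowski's inequality and $\eta g<r$ give the moment bounds.

Let $y,y'$ solve \eqref{eq:MF} on $[s,\infty)$ with arbitrary pasts, and suppose that $d(t)=\|y_t-y'_t\|_\Omega\le c$ on $\R$. In the same way, for $t\ge s'\ge s$,
\[
d(t)\le ce^{-r(t-s')}+g\int_{s'}^te^{-r(t-u)}(Kd)(u)\dd u .
\]
Put $\bar d(\tau)=\sup_{t\ge s+\tau}d(t)$ and take $s'=s+\tau+h$. Then
\[
\bar d(\tau+2h)\le\frac{\eta g}{r}\,\bar d(\tau)+c\Big(e^{-rh}+\frac gr\int_h^\infty K\Big)\qquad(\tau,h\ge0).
\]
So $\bar d(\tau)\to0$ at a rate of the stated kind. This gives convergence and uniqueness, and uniqueness gives stationarity.

The variable $\phi(x^n_t)$ is an odd function of $\zeta$, so $\E\phi_t=0$. Its derivative is given by \eqref{eq:rho} along $x^n$. By \eqref{eq:M} and dominated convergence this converges to $\rho(t,\cdot)$ in $L^2(\Omega;L^1\cap L^2)$, and $D$ is closed.
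\end{proof}

Self-consistency enters through the next lemma. For $s\in I$ define the quadratic forms
\[
W_s(f)=\Var(\zeta(f)|\F_s),\qquad V_s(f)=\E\Var(\Phi(f)|\F_s).
\]
Both are deterministic and depend only on $f1_{(s,\infty)}$. For a random kernel $X$ we write $\Pi_k[X]=X_1X_2\cdots X_k$, where the $X_j$ are independent copies of $X$.

\begin{lemma}\label{lem:bessel}
Let Assumption \ref{A1} hold, and consider a relaxed solution. Fix $s\in I$ and let $X=\E_s\rho$. For $f\in L^2$ with compact support in $[s,\infty)$,
\begin{equation}\label{eq:WV}
W_s(f)\ge2T\|f\|_2^2+V_s(f),\qquad V_s(f)\ge\E\,W_s(X^*f).
\end{equation}
Moreover, for $t\ge s$,
\begin{equation}\label{eq:chain}
2T\sum_{k\ge1}\E\int_s^t\Pi_k[X](t,u)^2\dd u\le C(t,t).
\end{equation}
\end{lemma}

\begin{proof}
Since $\zeta$ is Gaussian and $\xi$ has covariance $C$,
\[
W_s(f)=\inf_h\big\{\E\,\Phi(f-h)^2+2T\|f-h\|_2^2\big\},
\]
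where $h$ is supported in $(-\infty,s]$. For such $h$, $\Phi(h)$ is $\F_s$-measurable. This gives the first inequality.

Conditionally on $\F_s$, $\Phi(f)$ is a differentiable function of the noise after time $s$, with bounded derivative $\rho^*f$. So the second inequality is Bessel's inequality \eqref{eq:B}. It also holds for $f=\delta_t$, where $\Phi(\delta_t)=\phi_t$. Starting from $C(t,t)\ge V_s(\delta_t)$ and applying the two inequalities alternately gives \eqref{eq:chain}.
\end{proof}

If $\phi$ is bounded, let $q_*=\sup\phi^2$. Otherwise choose $c_*>0$ with $xU'(x)\ge4gx^2-c_*$ and let $q_*=g(c_*+T)/2$.

\begin{lemma}\label{lem:apriori}
Let Assumption \ref{A1} hold.
\begin{description}
\item[(i)] A stationary relaxed solution satisfies $\|R\|_1\le1$ and $C(0)\le q_*$.
\item[(ii)] For a quench solution, $\E x_t^2$ and $C(t,t)$ are bounded. If $R(t+\tau,t)\to R_\infty(\tau)$ locally uniformly, then $\|R_\infty\|_1\le1$.
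\end{description}
\end{lemma}

\begin{proof}
Since $\E\,\Pi_k[X]=R^k$, \eqref{eq:chain} and Jensen's inequality give $2T\int R^k(t,u)^2\dd u\le C(t,t)$ for all $k$. In case (i) it follows that
\[
\Big(\int_0^\infty e^{-z\tau}R(\tau)\dd\tau\Big)^k=\int_0^\infty e^{-z\tau}R^k(\tau)\dd\tau\le\Big(\frac{C(0)}{4Tz}\Big)^{1/2}\qquad(z>0).
\]
Letting $k\to\infty$ and then $z\to0$ gives $\|R\|_1\le1$. The same argument applies to $R_\infty$ once $C(t,t)$ is bounded.

In both cases $\|\int K(t,s)\phi_s\dd s\|_\Omega\le\|\phi_t\|_\Omega$. In case (i) this follows from $\|K\|_1\le1$. In case (ii) it follows from \eqref{eq:WV} with $s=0$ and Jensen's inequality, which give $C(t,t)\ge W_0(R(t,\cdot))\ge\E\,\Phi(R(t,\cdot))^2$. By It\^o's formula,
\[
\frac12\frac{\mathrm{d}}{\mathrm{d}t}\E x_t^2\le-\E[x_tU'(x_t)]+2\|x_t\|_\Omega\|\phi_t\|_\Omega+T .
\]
If $\phi$ is bounded, use $xU'(x)\ge rx^2$. Otherwise the right-hand side is at most $-2g\,\E x_t^2+c_*+T$. The remaining claims follow.
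\end{proof}

Under Assumption \ref{A2}, Lemma \ref{lem:frozen} therefore applies to every stationary relaxed solution. In particular $x$ is then a shift-equivariant function of the past of $\zeta$, and we may take $\G$ trivial.

We come to the main estimate. For a function $h\ge0$ on $[0,\infty)$ and $\ell\ge1$ put
\[
(\cL h)(\tau)=\E[\rho^{\le\ell}h\rho^{\le\ell}](\tau,0)=\int_0^\ell\!\!\int_0^\ell\E[\rho(\tau,\tau-a)\rho(b,0)]\,h(\tau-a-b)\dd a\dd b .
\]

\begin{lemma}\label{lem:L2}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $\ell\ge1$, $\epsilon>0$. There is $H<\infty$, depending only on $\ell$, $\epsilon$ and the data, with the following property. For every stationary relaxed solution there is a function $\mathsf e\ge0$ with $\|\mathsf e\|_1\le H$ such that, for all $h\ge0$ and $\tau\ge0$,
\[
\|\cL h\|_{L^2[0,\tau]}\le(1+\epsilon)\|h\|_{L^2[0,\tau]}+\Big(\int_0^\tau\mathsf e(\sigma)\|h\|^2_{L^2[0,\sigma]}\dd\sigma\Big)^{1/2}.
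\]
\end{lemma}

\begin{proof}
Let $n>d>2\ell$ be numbers to be chosen, and set
\[
\Gamma_s(\tau,a,b)=\E\big[\E_{-s}\rho(\tau,\tau-a)\cdot\E_{-s}\rho(b,0)\big].
\]
Let $\bar\cL$ be defined like $\cL$, with the expectation replaced by $(n-d)^{-1}\int_0^{n-d}\Gamma_s(\tau,a,b)\dd s$.

\emph{Step 1: the difference $\cL-\bar\cL$.} Let $m=g(1+M)$ and $\psi_a(\tau)=\|\E_0\rho(\tau,\tau-a)\|_\Omega^2$. By stationarity $\|\E_s\rho(\tau,\tau-a)\|^2_\Omega=\psi_a(\tau-s)$. So $\psi_a$ is nonincreasing on $\R$, with values in $[0,m^2]$. For $b\le\ell$ the variable $\rho(b,0)$ is $\F_\ell$-measurable. Hence, for $0\le s\le n$,
\begin{align*}
\big|\E[\rho(\tau,\tau-a)\rho(b,0)]-\Gamma_s(\tau,a,b)\big|&=\big|\E[(\E_\ell-\E_{-s})\rho(\tau,\tau-a)\cdot\rho(b,0)]\big|\\
&\le m\big(\psi_a(\tau-\ell)-\psi_a(\tau+n)\big)^{1/2}.
\end{align*}
By the Cauchy--Schwarz inequality, $|(\cL-\bar\cL)h(\tau)|^2\le\mathsf e(\tau)\|h\|^2_{L^2[0,\tau]}$ with
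\[
\mathsf e(\tau)=m^2\ell^2\int_0^\ell\big(\psi_a(\tau-\ell)-\psi_a(\tau+n)\big)\dd a .
\]
The integral over $\tau$ telescopes, so $\|\mathsf e\|_1\le m^4\ell^3(n+\ell)$. Since $\bar\cL$ is causal, it remains to show that its norm on $L^2[0,\infty)$ is at most $1+\epsilon$.

\emph{Step 2: functions with short support.} Let $h,h'\ge0$ be supported in $[\tau_0,\tau_0+d]$, where $\tau_0\ge0$. Consider the following kernels on $[0,n]$:
\begin{gather*}
A(t,s)=h(\tau_0+t-s),\qquad A'(t,s)=h'(\tau_0+t-s),\\
X(t,s)=\E_0\rho(t,s),\qquad Y(t,s)=\E_0\rho(\tau_0+t,\tau_0+s).
\end{gather*}
By stationarity, $\E[Y(t,u)X(v,s)]=\Gamma_s(\tau_0+t-s,t-u,v-s)$. All the kernels are nonnegative, so restricting to $s\le n-d$ and $t-u,\,v-s\le\ell$ gives
\begin{equation}\label{eq:trace}
(n-d)\langle h',\bar\cL h\rangle\le\E\iint A'(t,s)\,(YAX)(t,s)\dd t\dd s=\E\tr(A'^*YAX).
\end{equation}
Let $W$ be the operator of the form $W_0$ on $L^2[0,n]$. By \eqref{eq:WV}, $W\succeq2T$ and $\E[XWX^*]\preceq W$. The same bound at time $\tau_0$, followed by Jensen's inequality for $\E_0$, gives $\E[YWY^*]\preceq W$.

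By Theorem \ref{thm:wold}, $W=\Lambda\Lambda^*$ with $\Lambda=\sqrt{2T}(1+\lambda)$, where $\lambda$ is a kernel depending only on the lag and $\|\lambda\|_2\le\lambda_*:=(2q_*/T)^{1/2}$. The operator $\Lambda$ is invertible, with $\|\Lambda^{-1}\|\le(2T)^{-1/2}$. Write
\[
\tr(A'^*YAX)=\tr\big[(\Lambda^{-1}A'^*Y\Lambda)(\Lambda^{-1}AX\Lambda)\big].
\]
The Cauchy--Schwarz inequality and the bounds on $\E[XWX^*]$ and $\E[YWY^*]$ give
\begin{equation}\label{eq:HS}
\E\tr(A'^*YAX)\le\|\Lambda^{-1}A'^*\Lambda\|_{\rm HS}\,\|\Lambda^{-1}A\Lambda\|_{\rm HS}.
\end{equation}
Causal convolutions on $[0,n]$ commute, so the last factor equals $\|A\|_{\rm HS}\le\sqrt n\|h\|_2$.

The operators $A'^*$ and $\lambda$ are compressions to $[0,n]$ of commuting convolutions on $\R$. Their commutator is therefore a difference of two boundary terms. One has nonzero rows only for $t\in[n-d,n]$, and the other has nonzero columns only for $s\in[0,d]$. Each such row or column has $L^2$ norm at most $\|h'\|_1\lambda_*\le\sqrt d\,\lambda_*\|h'\|_2$. Since $\Lambda^{-1}A'^*\Lambda=A'^*+\sqrt{2T}\,\Lambda^{-1}[A'^*,\lambda]$, we get
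\[
\|\Lambda^{-1}A'^*\Lambda\|_{\rm HS}\le(\sqrt n+2d\lambda_*)\|h'\|_2 .
\]
With \eqref{eq:trace} and \eqref{eq:HS} this yields
\begin{equation}\label{eq:local}
\langle h',\bar\cL h\rangle\le\frac{n+2d\lambda_*\sqrt n}{n-d}\,\|h\|_2\|h'\|_2 .
\end{equation}

\emph{Step 3: general functions.} For arbitrary $h,h'\ge0$ apply \eqref{eq:local} to $h1_J$ and $h'1_J$, where $J=[\sigma,\sigma+d]\cap[0,\infty)$, and integrate over $\sigma\in\R$. The operator $\bar\cL$ has a nonnegative kernel that links only points at distance at most $2\ell$. So the left-hand side integrates to at least $(d-2\ell)\langle h',\bar\cL h\rangle$. Also $\int\|h1_J\|_2\|h'1_J\|_2\dd\sigma\le d\|h\|_2\|h'\|_2$. Thus
\[
\|\bar\cL\|\le\frac{d}{d-2\ell}\cdot\frac{n+2d\lambda_*\sqrt n}{n-d}.
\]
Choosing $d$ and then $n$ large completes the proof.
\end{proof}

\begin{proposition}\label{prop:P}
Under Assumptions \ref{A1} and \ref{A2} there are $m,\alpha>0$, depending only on the data, such that $P(\tau)\le me^{-\alpha\tau}$ for every stationary relaxed solution.
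\end{proposition}

\begin{proof}
Let $M_1=2M+1$ and $m=g(1+M_1^2)$. Since $\eta<1$, we can fix $\epsilon,\delta\in(0,1)$ with
\[
\theta:=\eta(1+\epsilon)^3+2\delta M_1<1 .
\]
Suppose that $\ell\ge1$, $\alpha\in(0,r]$ and $\tau\ge\ell$ satisfy
\begin{equation}\label{eq:boot1}
e^{\alpha\ell}\le1+\epsilon,\qquad\int_\ell^\tau P_\alpha\le\delta .
\end{equation}
We restrict all kernels to lags in $[0,\tau]$, which causality permits. Then $\|K_\alpha\|_1\le\|P_\alpha\|_1\le M_1$, and $P=p+PKp$ gives $P_\alpha\le m$. Hence $\|g^{-1}P_\alpha^2\|_2\le c_1$, with $c_1$ depending only on the data.

Put $h=R^\sharp_\alpha$ and $y(\sigma)=\|h\|_{L^2[0,\sigma]}$. By \eqref{eq:sharp},
\[
h\le g^{-1}P_\alpha^2+\eta e^{2\alpha\ell}\cL h+P_\alpha^{>\ell}hP_\alpha+P_\alpha hP_\alpha^{>\ell}.
\]
Lemma \ref{lem:L2} and Young's inequality give
\[
(1-\theta)y(\sigma)\le c_1+\Big(\int_0^\sigma\mathsf e\,y^2\Big)^{1/2}\qquad(\sigma\le\tau).
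\]
By Gronwall's inequality, $y(\tau)$ is bounded in terms of $\ell$ and the data. The second inequality in \eqref{eq:sharp} then gives $\|P^\sharp_\alpha\|_2\le A(\ell)$, where $A(\ell)$ depends only on $\ell$ and the data. Put $F(\ell)=\ell+(4A(\ell)/\delta)^2$. By the Cauchy--Schwarz inequality, \eqref{eq:boot1} implies
\begin{equation}\label{eq:far}
\int_{[F(\ell),\tau]}P_\alpha\le\frac{A(\ell)}{\sqrt{F(\ell)}}\le\frac\delta4 .
\end{equation}

Now let $\ell_0=1$, $\ell_{j+1}=F(\ell_j)$ and $J=\lceil4M/\delta\rceil$. Fix $\alpha\in(0,r]$ with $e^{\alpha\ell_J}\le1+\epsilon$; this depends only on the data. Since $\|P\|_1\le M$, there is $j<J$ with $\int_{\ell_j}^{\ell_{j+1}}P\le\delta/4$. Take $\ell=\ell_j$. By \eqref{eq:far}, the bound $\int_\ell^\tau P_\alpha\le\delta$ improves itself to $\int_\ell^\tau P_\alpha\le3\delta/4$. By continuity it holds for all $\tau\ge\ell$, and so $P_\alpha\le m$ everywhere.
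\end{proof}

The next lemma passes from response to correlation, and it will be used again in Section 5. Its last step is a finite-size criterion in the spirit of Simon \cite{Simon}.

\begin{lemma}\label{lem:C}
Let Assumptions \ref{A1} and \ref{A2} hold. Consider a stationary relaxed solution or a quench solution with $C(t,t)\le q$ and $P(t,s)\le me^{-\alpha(t-s)}$ on $I$. Then $|C(t,s)|\le ce^{-\gamma|t-s|}$, where $c,\gamma>0$ depend only on $q,m,\alpha,T$ and, for a quench solution, on $\|x_0\|_\Omega$.
\end{lemma}

\begin{proof}
Fix $s\in I$. Let $X=\E_s\rho$, $\Pi_k=\Pi_k[X]$ and
\[
Q(f)=\|\E_s\Phi(f)\|^2_\Omega,\qquad v(t)=\|\E_s\phi_t\|_\Omega\le\sqrt q .
\]
Since $|C(t,s)|\le\sqrt q\,v(t)$, it suffices to bound $v(t)$ for $t\ge s$. The first inequality in \eqref{eq:WV} gives
\[
\|\E_s\zeta(f)\|^2_\Omega=\E\,\Phi(f)^2+2T\|f\|_2^2-W_s(f)\le Q(f)+2T\|f1_{(-\infty,s]}\|_2^2 .
\]
The Poincar\'e inequality \eqref{eq:Poin} therefore gives
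\begin{equation}\label{eq:Q}
Q(f)\le\big\|\E[\Phi(f)|\G]\big\|^2_\Omega+\E\,Q(X^*f)+2T\,\E\big\|(X^*f)1_{(-\infty,s]}\big\|_2^2 .
\end{equation}
In the stationary case the first term vanishes by Lemma \ref{lem:frozen}. For a quench solution, compare $x$ with the solution of \eqref{eq:MF} started from $0$, which is an odd function of $\zeta$. This gives $|\E[\phi_t|\G]|\le P(t,0)|x_0|$.

There is $m_1\ge1$ with $0\le\Pi_k(t,u)\le P^k(t,u)\le m_1^ke^{-\alpha(t-u)/2}$ for all $k\ge1$. Iterate \eqref{eq:Q} $k$ times from $f=\delta_t$ and use Minkowski's inequality. We obtain
\begin{equation}\label{eq:v}
v(t)\le\int\|\Pi_k(t,u)\|_\Omega\,v(u)\dd u+c_ke^{-\alpha(t-s)/2}.
\end{equation}
Choose $b$ with $(4/\alpha)\,m_1^ke^{-\alpha bk/4}\le1/4$ for all $k\ge1$, and put $a_k(t)=\E\int_s^t\Pi_k(t,u)^2\dd u$. By \eqref{eq:chain}, $\sum_ka_k(t)\le q/2T$. The harmonic series diverges, so there is $k_0=k_0(b,q,T)$ such that for each $t$ some $k\le k_0$ satisfies $bk\,a_k(t)\le1/64$.

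Choose $\gamma\in(0,\alpha/4]$ with $e^{\gamma bk_0}\le2$. For $t\ge s+bk_0$ and this $k$, splitting the integral at lag $bk$ gives
\[
\int\|\Pi_k(t,u)\|_\Omega\,e^{\gamma(t-u)}\dd u\le2\sqrt{bk\,a_k(t)}+\frac14\le\frac12 .
\]
By \eqref{eq:v}, the finite quantity $S(t)=\sup_{u\le t}e^{\gamma(u-s)}v(u)$ satisfies $S(t)\le\frac12S(t)+c$. Hence $S$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Lemma \ref{lem:apriori} gives $\|R\|_1\le1$ and $C(0)\le q_*$. Proposition \ref{prop:P} gives the decay of $R\le P$, and Lemma \ref{lem:C} gives that of $C$.
\end{proof}

\section{Existence of stationary solutions: Proof of Theorem \ref{thm:exist}}

As in \cite{FQZ}, we freeze the quantities that depend on the law and use the unique solution that enters from $-\infty$. Let $C$ be a continuous covariance function with $C(0)\le q_*$, and let $K\ge0$ with $\|K\|_1\le\eta$. Let $x$ be the process of Lemma \ref{lem:frozen} driven by a Gaussian process $\xi$ with covariance $C$, and put
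\[
\widehat C(\tau)=\E[\phi_\tau\phi_0],\qquad\widehat R(\tau)=\E\rho(\tau,0).
\]

\begin{lemma}\label{lem:map}
Let Assumptions \ref{A1} and \ref{A2} hold.
\begin{description}
\item[(i)] There is $c_2$, depending only on the data, such that
\[
\widehat C(0)\le q_*,\quad\widehat C(0)-\widehat C(\tau)\le c_2|\tau|,\quad0\le\widehat R\le c_2,\quad|\widehat R(\tau)-\widehat R(\tau')|\le c_2|\tau-\tau'|^{1/2}.
\]
\item[(ii)] Let $(C_j,K_j)$ be pairs as above with $C_j(0)-C_j(\tau)\le c_2|\tau|$. If $C_j\to C$ locally uniformly and $K_j\to K$ in $L^1$, then $(\widehat C_j,\widehat R_j)\to(\widehat C,\widehat R)$ locally uniformly.
\end{description}
\end{lemma}

\begin{proof}
(i) The first bound is clear if $\phi$ is bounded. Otherwise It\^o's formula and stationarity give
\[
4g\|x_0\|_\Omega^2-c_*\le\|x_0\|_\Omega\big(\sqrt{q_*}+g\|x_0\|_\Omega\big)+T .
\]
If $g\|x_0\|_\Omega>\sqrt{q_*}$, this would give $2g\|x_0\|^2_\Omega\le c_*+T$, that is $g^2\|x_0\|_\Omega^2\le q_*$, a contradiction. So $\widehat C(0)\le g^2\|x_0\|^2_\Omega\le q_*$.

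The moment bounds and \eqref{eq:MF} give $\|x_\tau-x_0\|_\Omega^2\le c|\tau|$, which proves the second bound. Finally $\rho(\tau,0)=\phi'(x_\tau)G(\tau)$, where
\[
G(0)=1,\qquad G'=-U''(x)G+K\rho(\cdot,0),\qquad 0\le G\le P/g\le1+M .
\]
As $\phi'$ is Lipschitz and $\E U''(x_0)$ is bounded, the bounds on $\widehat R$ follow.

(ii) By Kolmogorov's criterion the Gaussian processes $\xi^j$ converge in law in $C(\R)$. By Skorokhod's theorem we may assume that they converge almost surely, with the same independent $B$. For fixed $n$, the solutions started at time $-n$ converge by Gronwall's inequality. The error in Lemma \ref{lem:frozen}(i) is uniform in $j$, because the $K_j$ have uniformly small tails. With the moment bounds, this gives $x^j_t\to x_t$ in $L^2(\Omega)$ for every $t$. Dominated convergence in \eqref{eq:rho} gives pointwise convergence of $(\widehat C_j,\widehat R_j)$, and (i) makes it locally uniform.
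\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Fix $n\ge1$. Let $\mathcal S_n\subset C(\R)\times C[0,n]$ be the set of pairs $(C,K)$ such that $C$ is even and positive definite, $\int_0^nK\le\eta$, and $(C,K)$ obeys the four bounds of Lemma \ref{lem:map}(i). We extend $K$ by zero. The set $\mathcal S_n$ is nonempty and convex, and it is compact for locally uniform convergence. By Lemma \ref{lem:map},
\[
(C,K)\longmapsto\Big(\widehat C,\ \frac{\eta\,\widehat R^{\le n}}{\max\{1,\|\widehat R^{\le n}\|_1\}}\Big)
\]
is a continuous map of $\mathcal S_n$ into itself. By Theorem \ref{thm:ST} it has a fixed point $(C_n,K_n)$.

This fixed point defines a stationary relaxed solution, whose response we call $R_n$. By Theorem \ref{thm:decay} we have $\|R_n\|_1\le1$, so $K_n=\eta R_n^{\le n}$. The same theorem gives $R_n(\tau)\le ce^{-\gamma\tau}$ uniformly in $n$. Along a subsequence $(C_n,R_n)$ converges locally uniformly to some $(C,R)$, and then $K_n\to\eta R$ in $L^1$. By Lemma \ref{lem:map}(ii), the process associated with $(C,\eta R)$ has correlation $C$ and response $R$. It is therefore a stationary solution.
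\end{proof}

\begin{example}\label{ex:net}
Consider the network of \cite{SCS,MBO} with noise, so that $U(x)=x^2/2$ and $\phi=g\tanh$. Our theorems apply for all $T>0$ when $0\le\eta<1$ and $\eta g<1$. The rest state loses stability at $g=1/(1+\eta)$, so for every $\eta<1$ this includes an interval of unstable gains.

In that interval the fluctuations do not vanish with the noise. Consider a stationary solution, and let $\chi=\|R\|_1\in(0,1]$ and $w=g\exp(-\E x_0^2)$. Since $\phi'(x)\ge ge^{-x^2}$, Jensen's inequality applied to each term of \eqref{eq:rho} gives $\chi\ge\sum_{j\ge0}w(\eta\chi w)^j$. Hence $1/w\ge1/\chi+\eta\chi\ge1+\eta$, that is,
\[
\E x_0^2\ge\log\big(g(1+\eta)\big)\qquad\text{for every }T>0 .
\]
\end{example}

\section{Absence of aging: Proof of Theorem \ref{thm:quench}}

Without stationarity, the convolution structure used in Lemma \ref{lem:L2} is lost. We use instead the following consequence of a bound like \eqref{eq:chain}. This is where the moment condition is needed.

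\begin{lemma}\label{lem:growth}
Let $H>0$, and let $p_*\ge0$ satisfy $\int_0^\infty(1+\tau^\nu)p_*(\tau)\dd\tau<\infty$ for some $\nu>0$. Let $b_k$ be the supremum of
\[
\sup_t\int\|\Pi_k[X](t,s)\|_\Omega\dd s
\]
over all random kernels $X$ such that $0\le X(t,s)\le p_*(t-s)$ and $\E\int\Pi_j[X](t,s)^2\dd s\le H$ for all $t$ and all $1\le j\le k$. Then $\limsup_kb_k^{1/k}\le1$.
\end{lemma}

\begin{proof}
Clearly $b_k\le\|p_*\|_1^k$. Put $b_0=1$. For every $\ell\ge1$,
\[
\Pi_k[X]\le\Pi_k[X^{\le\ell}]+\sum_{j=0}^{k-1}X_1\cdots X_j\;p_*^{>\ell}\;X_{j+2}\cdots X_k .
\]
The first term is at most $\Pi_k[X]$ and lives on lags $\le k\ell$, so we bound it by the Cauchy--Schwarz inequality. For the others we use Minkowski's inequality and independence. This gives
\[
b_k\le\sqrt{Hk\ell}+c\,\ell^{-\nu}\sum_{j=0}^{k-1}b_jb_{k-1-j}.
\]
Suppose that $\mu=\limsup_kb_k^{1/k}>1$. Taking $\ell=\mu^k$ gives $\mu\le\max\{\mu^{1/2},\mu^{1-\nu}\}$, which is absurd.
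\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quench}]
By Lemma \ref{lem:apriori}, $C(t,t)\le q$ for some $q$, and $\|R_\infty\|_1\le1$. We may assume that $\nu\le1$. Let $P_\infty$ be given by \eqref{eq:P} with $K=\eta R_\infty$. Then $P(t+\tau,t)\to P_\infty(\tau)>0$ locally uniformly, and $\|P_\infty\|_1\le M$. Since $\tau^\nu$ is subadditive and the series \eqref{eq:P} converges geometrically, $\int\tau^\nu P_\infty<\infty$.

Apply Lemma \ref{lem:growth} with $p_*=2P_\infty$ and $H=q/2T$. As $\eta<1$, we can fix $k$ with
\begin{equation}\label{eq:k}
\eta^kb_k^2\le1/4 .
\end{equation}
Put $M_1=4M+1$, $m=g(1+M_1^2)$ and $\varepsilon(\ell)=4\int_\ell^\infty P_\infty+\ell^{-1/2}$.

Let $n\ge1$ be large; it is chosen in Step 4. Take $\alpha\in(0,r]$ with $e^{\alpha n}\le2$. Take $t_0$ such that $P(t,s)\le2P_\infty(t-s)$ whenever $t_0\le s\le t\le s+n$. In Steps 1--4 we restrict all kernels to an interval $[t_0,t_1]$ and use the submultiplicative norm
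\[
\|A\|=\sup_{t_0\le t\le t_1}\int_{t_0}^t|A(t,s)|\dd s .
\]
Suppose that $t_1$ satisfies
\begin{equation}\label{eq:boot2}
\|P_\alpha^{>n}\|\le n^{-1/2}.
\end{equation}
Using $K\le P$ and $P=p+PKp$, we then have
\begin{equation}\label{eq:cons}
\|P_\alpha\|\le M_1,\qquad P_\alpha\le m,\qquad\|P^{>\ell}_\alpha\|\le\varepsilon(\ell)\quad(1\le\ell\le n).
\end{equation}
No constant in Steps 1--3 depends on $n$, $\alpha$, $t_0$ or $t_1$.

\emph{Step 1: averaging over part of the noise.} Let $\Sigma\preceq C$ be a continuous covariance on $[0,t_1]$ that vanishes when either argument is at most $t_0$. We may write $\xi=\xi'+\xi''$ with independent centred Gaussian processes of covariances $C-\Sigma$ and $\Sigma$. Define
\[
\Psi(\Sigma)(t,t')=\E\Cov\big(\phi_t,\phi_{t'}\,\big|\,x_0,\xi',B|_{[0,t_0]}\big).
\]
This is a covariance of the same kind. The map $\Psi$ is increasing for $\preceq$, because a larger $\Sigma$ can be realised by moving an independent summand from $\xi'$ to $\xi''$.

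So $\Sigma_0=0$ and $\Sigma_{j+1}=\Psi(\Sigma_j)$ define an increasing sequence. Write $\xi$ as a sum of independent processes with covariances $\Sigma_1-\Sigma_0,\dots,\Sigma_k-\Sigma_{k-1},C-\Sigma_k$. Let $\cH_j$ be generated by $x_0$, $B|_{[0,t_0]}$ and all but the first $j$ of these processes. Then $\cH_0\supset\dots\supset\cH_k$, and given $\cH_j$ the noise on $[t_0,t_1]$ has covariance $\Sigma_j+2T$.

Put $X=\E[\rho|\cH_k]$. By \eqref{eq:B} and Jensen's inequality,
\[
\Sigma_{j+1}\succeq\E[X(\Sigma_j+2T)X^*]\qquad(0\le j<k).
\]
Iterating gives $2T\sum_{j=1}^k\E\int\Pi_j[X](t,s)^2\dd s\le\Sigma_k(t,t)\le q$. Hence, for $\ell\le n$, the kernel $X^{\le\ell}$ is admissible in the definition of $b_k$.

\emph{Step 2: conditional decorrelation.} Let
\[
\Theta_j(t,t')=\iint P(t,u)|\Sigma_j(u,u')|P(t',u')\dd u\dd u'+2T\int P(t,u)P(t',u)\dd u .
\]
The covariance identity \eqref{eq:Cov} and $\rho\le P$ give $|\Sigma_{j+1}|\le\Theta_j$. Also $|\Sigma_j|\le q$, so for every $L>0$,
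\[
\sup_{|t-t'|\ge3L}\Theta_j(t,t')\le M_1^2\sup_{|u-u'|\ge L}|\Sigma_j(u,u')|+(2qM_1+2Tm)\|P^{>L}\| .
\]
By induction and \eqref{eq:cons}, if $1\le L\le n$ then $\Theta_k(t,t')\le c_k\varepsilon(L)$ for $|t-t'|\ge L_1:=3^{k+1}L$.

Next let $t-u\le\ell$ and differentiate the series \eqref{eq:rho} for $\rho(t,u)$. For $v\in[u,t]$ we have $0\le D_ax_v\le P(v,a)/g\le e^{r\ell}P(t,a)/g$. By the bounds on $\phi''$, $U'''$ and $\E x_v^2$, and since $K\le m$, it follows that $\|D_a\rho(t,u)\|_\Omega\le c_\ell P(t,a)$. Applying \eqref{eq:Cov} again gives
\begin{equation}\label{eq:decor}
\big|\E[\rho(t,u)\rho(v,s)]-\E[X(t,u)X(v,s)]\big|\le c_\ell^2\,\Theta_k(t,v)\le c_\ell^2c_k\,\varepsilon(L)
\end{equation}
whenever $t-u\le\ell$, $v-s\le\ell$ and $u-v\ge L_1$.

\emph{Step 3: contraction.} Assume that $n\ge\max\{2k\ell,L\}$. Put $A=R^\sharp_\alpha$ and $\cL A=\E[X_\alpha^{\le\ell}AX_\alpha^{\le\ell}]$. We make three changes to $\E[\rho_\alpha A\rho_\alpha]$.
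\begin{itemize}
\item We replace $\rho$ by $\rho^{\le\ell}$. The error has norm at most $2M_1\varepsilon(\ell)\|A\|$.
\item We discard $A^{\le L_1}$. The error has norm at most $L_1M_1^3$.
\item We replace $\rho^{\le\ell}$ by $X^{\le\ell}$. By \eqref{eq:decor}, the error has norm at most $2\ell^2c_\ell^2c_k\varepsilon(L)\|A\|$.
\end{itemize}
By \eqref{eq:sharp} we obtain $A\le F+\eta\cL A$, where $F\ge0$ and
\[
\|F\|\le M_1^2/g+L_1M_1^3+\delta\|A\|,\qquad\delta=2M_1\varepsilon(\ell)+2\ell^2c_\ell^2c_k\,\varepsilon(L).
\]
We have $\|\cL\|\le M_1^2$. Moreover $\cL^kA=\E[Y_1\cdots Y_k\,A\,Y_k\cdots Y_1]$, where the $Y_j$ are independent copies of $X^{\le\ell}_\alpha$. By the Cauchy--Schwarz inequality and Step 1,
\[
\|\cL^kA\|\le e^{2\alpha k\ell}b_k^2\|A\|\le2b_k^2\|A\| .
\]
Iterate $A\le F+\eta\cL A$ $k$ times and use \eqref{eq:k}. Since $\|A\|$ is finite, this gives $\|A\|\le S\|F\|$ with $S=2\sum_{j<k}M_1^{2j}$. Now choose $\ell$ and then $L$ so large that $S\delta\le1/2$. Then $\|A\|$ is bounded by a constant. By \eqref{eq:sharp}, $\|P^\sharp_\alpha\|\le A_1$ for a constant $A_1$.

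\emph{Step 4: closing the estimate.} Fix $n\ge\max\{2k\ell,L,4A_1^2\}$. Then \eqref{eq:boot2} implies
\[
\|P_\alpha^{>n}\|\le A_1/n\le\tfrac12n^{-1/2}.
\]
The left-hand side is continuous in $t_1$ and vanishes at $t_1=t_0$. So \eqref{eq:boot2} and \eqref{eq:cons} hold for all $t_1$.

\emph{Step 5: early times.} For $s\le t_0\le t$, variation of constants in $\partial_tP=-rP+gKP$ gives
\[
P(t,s)=g^{-1}P(t,t_0)P(t_0,s)+\int_{t_0}^tP(t,u)\int_s^{t_0}K(u,v)P(v,s)\dd v\dd u .
\]
Here $K\le P$, and $P$ is bounded on $[0,t_0]^2$. By \eqref{eq:cons}, the function $y(s)=\sup_{t_0\le t\le t_1}e^{\alpha t}P(t,s)$ satisfies $y(s)\le c+c\int_s^{t_0}y(v)\dd v$, with $c$ independent of $t_1$. By Gronwall's inequality, $P(t,s)\le ce^{-\alpha(t-s)}$ for all $t\ge s\ge0$. This bounds $R$, and Lemma \ref{lem:C} bounds $C$.
\end{proof}

\begin{example}\label{ex:SK}
Consider the soft-spin Sherrington--Kirkpatrick model
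\[
\phi(x)=x,\qquad U(x)=\frac r2x^2+\frac\kappa4x^4,\qquad\kappa>0,\qquad1\le r<2-3\kappa T .
\]
Assumptions \ref{A1} and \ref{A2} hold for every $\eta\in[0,1)$, so all three theorems apply however weak the asymmetry is.

Compare this with $\eta=1$. Suppose that $C(t+\tau,t)$ and $R(t+\tau,t)$ converge locally uniformly to $C_\infty(\tau)$ and $R_\infty(\tau)$. Put $\chi=\|R_\infty\|_1$ and $\mu=r+3\kappa C_\infty(0)$. Lemma \ref{lem:apriori} gives $\chi\le1$. Jensen's inequality in \eqref{eq:rho} gives $\chi\ge\sum_{j\ge0}\mu^{-1}(\chi/\mu)^j$, so that $\mu\ge1/\chi+\chi\ge2$. Suppose also that the limits obey the fluctuation--dissipation relation $TR_\infty=-C'_\infty$, as is expected for reversible dynamics. Then
\[
q_{\rm EA}=C_\infty(0)-T\chi\ge\frac{2-r}{3\kappa}-T>0 .
\]
In this sense the parameters lie in the spin glass phase of the symmetric model, and the hypothesis $\eta<1$ is essential.
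\end{example}

\begin{remark}
The stationary regimes of \cite{DGM,AB,Fan1,Fan2} described in the introduction are obtained under high-temperature or log-Sobolev hypotheses. Here the temperature is arbitrary, and the relaxation is caused by the asymmetry. We used $\eta g<r$ only to control a single unit together with its reaction field, in \eqref{eq:M} and Lemma \ref{lem:frozen}. When the condition fails, that unit can be bistable, and we do not know whether the theorems remain true.
\end{remark}

\appendix
\section{Classical results}

Let $\zeta$ be an isonormal Gaussian process over a Hilbert space $\mathfrak H$, and let $\G$ be an independent $\sigma$-field. Let $\pi$ be an orthogonal projection of $\mathfrak H$, and let $\cH$ be generated by $\G$ and the $\zeta(\pi f)$. In the text $\|f\|^2_{\mathfrak H}=\E\,\zeta(f)^2$. The following are the conditional forms of standard consequences of the Wiener chaos expansion; see \cite{HP} and \cite[Chapter 2]{NP}.

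\begin{theorem}
Let $F,F'$ be square integrable, with square integrable derivatives $DF,DF'$. Then
\begin{align}
\E\Var(F|\cH)&\ge\E\big\|(1-\pi)\E[DF|\cH]\big\|^2_{\mathfrak H},\label{eq:B}\\
\E\Var\big(\E[F|\cH]\,\big|\,\G\big)&\le\E\big\|\pi\,\E[DF|\cH]\big\|^2_{\mathfrak H},\label{eq:Poin}\\
\E\Cov(F,F'|\cH)&=\int_0^1\E\big\langle(1-\pi)DF,(DF')^\theta\big\rangle_{\mathfrak H}\dd\theta .\label{eq:Cov}
\end{align}
Here $(DF')^\theta$ is $DF'$ with $\zeta\circ(1-\pi)$ replaced by a copy having correlation $\theta$ with it. For \eqref{eq:B} and \eqref{eq:Cov}, differentiability along the range of $1-\pi$ suffices.
\end{theorem}

The next statement is the Wold--Krein factorisation in the form that we need.

\begin{theorem}\label{thm:wold}
Let $\xi$ be a centred stationary Gaussian process with continuous covariance and variance $q$, independent of $B$. The conditional covariance of $\zeta$ on $[0,n]$ given $\F_0$ equals $2T(1+\lambda)(1+\lambda)^*$, where $\lambda$ is a kernel depending only on the lag and $\|\lambda\|_2^2\le2q/T$.
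\end{theorem}

\begin{proof}
Let $f(\omega)\dd\omega/2\pi$ be the absolutely continuous part of the spectral measure of $\xi$. Put $w=\frac12\log(1+f/2T)$, and let $h=e^{w+i\tilde w}$ be the outer function of modulus $e^w$, where $\tilde w$ is the Hilbert transform of $w$. The stationary process $\zeta(e^{-(t-\cdot)}1_{(-\infty,t]})$ generates the same filtration as $\zeta$. By its Wold decomposition \cite[Chapter III]{Rozanov}, $\zeta$ is the sum of a part measurable in the remote past and of its innovation white noise passed through the causal filter $\sqrt{2T}\,h$.

Now $|h-1|\le(e^w-1)+|\tilde w|$ and $0\le w\le e^w-1\le(f/2T)^{1/2}$. So $h-1$ lies in the Hardy space $H^2$, and its inverse Fourier transform $\lambda$ satisfies $\|\lambda\|_2\le2(q/2T)^{1/2}$.
\end{proof}

Finally, we recall the Schauder--Tychonoff theorem \cite{GD}.

\begin{theorem}\label{thm:ST}
A continuous map of a nonempty compact convex subset of a locally convex Hausdorff space into itself has a fixed point.
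\end{theorem}

\end{document}
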